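\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cone}{\textup{\textsc{Cone}}}
\newcommand{\seqcone}{\textup{\textsc{SeqCone}}}
\newcommand{\trg}{\textup{trg}}
\newcommand{\rev}{\textup{rev}}

\title{A Short Proof of the Thin-Thick Dichotomy\\ for 2-dimensional VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Czerwi\'nski, Lasota, L\"oding and Pi\'orkowski that every run of a 2-dimensional vector addition system with states (2-VASS) that starts and ends with zero counters is thin or thick. The proof rests on two observations: antichains in $\N^2$ are small, and a segment can leave a planar cone only through one of its sides. For $n$ states and transitions of norm at most $M$, it yields the explicit bound $(2M+1)^{12n}$ in place of the original $\mathrm{poly}(nM)^n$.
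\end{abstract}

\section{Introduction}

A vector addition system with states (VASS)~\cite{KM69,HP79} is a finite automaton whose transitions add integer vectors to a tuple of counters, none of which may become negative. With two counters the model is well understood. In particular, reachability in 2-VASS is \textsc{PSpace}-complete, because a reachable configuration can always be reached by a run of exponential length~\cite{BFGHM15}.

This paper is about the shape of an arbitrary run, rather than of a shortest one. Czerwi\'nski, Lasota, L\"oding and Pi\'orkowski~\cite{CLLP19} proved that a run of a 2-VASS that starts and ends with zero counters is either \emph{thin}, staying close to a bounded number of half-lines, or \emph{thick}, passing by a few short cycles that can be pumped together in a two-dimensional range of directions. From this dichotomy they derived a pumping lemma and a new proof of the exponential bound on run length. Zheng~\cite{Zheng25} later adapted their argument to VASS whose cycle effects span a plane. We know of no other proof of the dichotomy.

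\subparagraph{Contribution.}
We prove the dichotomy with the original definitions and a slightly better bound (Theorem~\ref{thm:main}), using no outside results. The proof in~\cite{CLLP19} has two laborious parts, and we replace both.
\begin{itemize}
\item The first part finds an enabled semi-positive cycle early in the run. In~\cite{CLLP19} this takes three auxiliary lemmas, which involve a classification of strongly connected components, Carath\'eodory's theorem and small solutions of integer inequalities. We only count the configurations at which the sum of the counters sets a new record (Lemma~\ref{lem:cycle}). The same lemma also supplies the second cycle required of a thick run. Our cycle may be exponentially long, whereas the one in~\cite{CLLP19} is polynomial, but the dichotomy allows this.
\item The second part selects the remaining cycles. In~\cite{CLLP19} they come from a sequence of cycles whose effects turn clockwise, with an error that is tracked from step to step, and from a six-case description of sequential cones. We take \emph{all} the simple cycles of the run at once, and note that each point of a sequential cone needs only two generators (Lemma~\ref{lem:two}). No angles or orientations are involved.
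\end{itemize}
The bound we obtain is optimal up to a constant factor in the exponent (Section~\ref{sec:tight}).

\subparagraph{Sources of the ideas.}
We keep the overall plan of~\cite{CLLP19}: cut the run at a configuration far from all the half-lines, and use a decomposition into simple cycles to show that the sequential cones of both halves come close to it. Records of a single counter are used there too, and Lemma~\ref{lem:two} is a relative of Lemma~2 of that paper. Searching a run for a configuration that dominates an earlier one goes back to Karp and Miller~\cite{KM69}. The estimate behind Lemma~\ref{lem:cycle} is of the kind that Howell, Rosier, Huynh and Yen~\cite{HRHY86} proved for finite reachability sets, and we do not claim it as new. The idea that antichains give better bounds than arbitrary bad sequences appears, in another setting, in work of Schmitz~\cite{Schmitz19}.

\section{Preliminaries}

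\subparagraph{2-dimensional vector addition systems with states.}
\emph{Points} are elements of $\Q^2$ and \emph{vectors} are elements of $\Z^2$. They are compared coordinate-wise. A point $x=(x[1],x[2])$ is \emph{non-negative} if $x\ge(0,0)$, \emph{semi-positive} if moreover $x\neq(0,0)$, and \emph{positive} if both coordinates are greater than $0$. Its \emph{norm} $\norm{x}$ is the larger absolute value of a coordinate. The \emph{size} of a non-negative point is $|x|=x[1]+x[2]$.

A \emph{2-VASS} $V=(Q,T)$ has a finite set $Q$ of states and a finite set $T\subseteq Q\times\Z^2\times Q$ of transitions. Its norm is the largest norm of a vector in a transition. Paths and cycles are those of the directed graph $(Q,T)$, and the \emph{effect} of a path is the sum of the vectors on its transitions.

A \emph{configuration} is a pair $(q,x)\in Q\times\N^2$; in formulas it stands for its vector $x$. For $J\subseteq\{1,2\}$, a path is \emph{$J$-enabled} in $(q,x)$ if it starts in $q$ and, for each of its prefixes, the sum of $x$ and the effect of that prefix is non-negative on all coordinates in $J$. For $J=\{1,2\}$ we just say \emph{enabled}. An enabled path, together with the configurations it visits, is a \emph{run} $\rho$, whose last configuration is its \emph{target} $\trg(\rho)$. A \emph{$(0,0)$-run} starts and ends with the vector $(0,0)$. Replacing each transition $(q,v,q')$ by $(q',-v,q)$ gives the 2-VASS $\rev(V)$, and a run $\rho$ of $V$ read backwards is a run $\rev(\rho)$ of $\rev(V)$.

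\subparagraph{Sequential cones.}
For vectors $a,b$, let $\ell_a=\{\alpha a\mid\alpha\in\Q_{\ge0}\}$ and $\cone(a,b)=\ell_a+\ell_b$. The \emph{sequential cone} of vectors $w_1,\dots,w_m$ is
\[
\seqcone(w_1,\dots,w_m)=\Big\{\sum_{h=1}^m\alpha_hw_h \;\Big|\; \alpha_1,\dots,\alpha_m\in\Q_{\ge0},\ \ \sum_{h=1}^i\alpha_hw_h\ge(0,0)\text{ for all }i\le m\Big\}.
\]
A set of points is \emph{non-trivial} if no half-line $\ell_a$ includes it.

\begin{lemma}\label{lem:exit}
A segment that joins a point of $\cone(a,b)$ to a point outside $\cone(a,b)$ meets $\ell_a\cup\ell_b$.
\end{lemma}
\begin{proof}
If $a,b$ are linearly dependent, then $\cone(a,b)=\ell_a\cup\ell_b$. Otherwise the cone is the non-negative quadrant in the basis $a,b$, and the last point of the segment in this quadrant has a zero coordinate.
\end{proof}

\begin{lemma}\label{lem:two}
Let $w_1,\dots,w_m$ be vectors, where $m\ge2$ and $w_1$ is non-negative. A non-negative point $z$ belongs to $\seqcone(w_1,\dots,w_m)$ if and only if $z\in\cone(w_i,w_k)$ for some $i<k$ such that $w_i$ is non-negative.
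\end{lemma}
\begin{proof}
For the `if' direction, give all the other vectors coefficient $0$. We prove the converse by induction on $m$, the case $m=2$ being immediate.

Let $m>2$, and write $z=z'+\alpha w_m$ with $\alpha\ge0$ and $z'\in\seqcone(w_1,\dots,w_{m-1})$. By induction, $z'\in\cone(w_i,w_k)$ for some $i<k<m$ with $w_i$ non-negative. If $z$ is in this cone too, we are done. If not, Lemma~\ref{lem:exit} gives a point $y\in\ell_{w_i}\cup\ell_{w_k}$ on the segment from $z'$ to $z$. Note that $y$ is non-negative and $z\in y+\ell_{w_m}$. If $y\in\ell_{w_i}$, then $z\in\cone(w_i,w_m)$. Otherwise $y$ is a positive multiple of $w_k$, so $w_k$ is non-negative and $z\in\cone(w_k,w_m)$.
\end{proof}

\section{Thin-Thick Dichotomy}

Fix a 2-VASS $V$ with $n$ states and norm at most $M$, and put
\[
B=(2M+1)^n.
\]
The following notions, which depend on a parameter $A\in\N$, are those of~\cite{CLLP19}.

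\subparagraph{Thin runs.}
An \emph{$A$-belt} consists of the elements of $\N^2$ within Euclidean distance $W$ of $\ell_v$, for some $W\le A$ and some $v\in\N^2$ with $\norm{v}\le A$. A run is \emph{$A$-thin} if each of its configurations lies in an $A$-belt.

\subparagraph{Thick runs.}
Vectors $v_1,\dots,v_4$ are \emph{$A$-sequentially enabled} in a run $\rho$ if they are the effects of cycles $\pi_1,\dots,\pi_4$ of length at most $A$, and there is a factorization $\rho=\rho_1\rho_2\rho_3\rho_4\rho_5$ for which the configurations $c_i=\trg(\rho_i)$ satisfy:
\begin{itemize}
\item[(S1)] $v_1$ is semi-positive, $\pi_1$ is enabled in $c_1$, and neither coordinate exceeds $A$ along $\rho_1$;
\item[(S2)] if $v_1$ is positive, then $\pi_2$ is $\emptyset$-enabled in $c_2$; if $v_1[j]=0$, then $\pi_2$ is $\{j\}$-enabled in $c_2$ and coordinate $j$ does not exceed $A$ along $\rho_2$;
\item[(S3)] $\pi_3$ and $\pi_4$ are $\emptyset$-enabled in $c_3$ and $c_4$, respectively.
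\end{itemize}
Factors may be empty and cycles may coincide. A $(0,0)$-run is \emph{$A$-thick} if it can be written as $\rho\,\rho'$, with some vectors $v_1,\dots,v_4$ that are $A$-sequentially enabled in $\rho$ and some vectors $v'_1,\dots,v'_4$ that are $A$-sequentially enabled in $\rev(\rho')$, so that
\[
\seqcone(v_1,v_2,v_3,v_4)\cap\seqcone(v'_1,v'_2,v'_3,v'_4)
\]
is non-trivial.

\begin{theorem}[Thin-Thick Dichotomy]\label{thm:main}
For every integer $A\ge(2M+1)^{12n}$, each $(0,0)$-run of $V$ is $A$-thin or $A$-thick.
\end{theorem}

The choice $A=p(nM)^n$ with $p(x)=(2x+1)^{12}$ gives Theorem~1 of~\cite{CLLP19}. The cycles $\pi_1$ and $\pi_2$ will both come from the next lemma, whose short proof is in Appendix~\ref{app:cycle}.

\begin{lemma}[Non-negative Cycle Lemma]\label{lem:cycle}
Let $N\ge1$ be an integer, and let $\rho$ be a run from a configuration of size less than $N$ to one of size at least $NB$. Then $\rho$ has a prefix in which all sizes are less than $NB$, and whose target enables a semi-positive cycle of length at most $n(NB)^2$.
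\end{lemma}

\subparagraph{Proof of Theorem~\ref{thm:main}.}
If $M=0$, every $(0,0)$-run is thin. So let $M\ge1$. As $B\ge2nM+1$, we have $B\ge3$ and $nM<B$.

Suppose that a $(0,0)$-run is not $A$-thin. Write it as $\rho\,\rho'$, where $t=\trg(\rho)$ lies in no $A$-belt, and let $X$ be the disc of all points within Euclidean distance $A$ of $t$. It suffices to show:
\begin{itemize}
\item[$(*)$] some vectors $v_1,\dots,v_4$ are $A$-sequentially enabled in $\rho$ and satisfy $X\subseteq\seqcone(v_1,\dots,v_4)$.
\end{itemize}
Indeed, $\rev(\rho')$ also leads from $(0,0)$ to $t$, so the same statement applies to it in $\rev(V)$. Both sequential cones then include $X$, and their intersection is non-trivial.

We first observe that it is enough for a cone to reach a single point of $X$.

\begin{claim}\label{cl:disc}
All points of $X$ are positive. If $a,b$ are vectors of norm at most $A$ and $\cone(a,b)$ meets $X$, then it includes $X$.
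\end{claim}
\begin{proof}
By the choice of $t$, the disc $X$ avoids $\ell_v$ for every non-negative vector $v$ of norm at most $A$. The two unit vectors give $t[1],t[2]>A$, so all points of $X$ are positive. Hence $X$ also avoids $\ell_v$ whenever $v$ has a negative coordinate. Thus $X$ avoids $\ell_a\cup\ell_b$. As $X$ is convex, Lemma~\ref{lem:exit} applies.
\end{proof}

Next we choose the first two cycles, so that their sequential cone contains a point slightly above $c_2$.

\begin{claim}\label{cl:first}
There are a factorization $\rho=\rho_1\rho_2\sigma$ and cycles $\pi_1,\pi_2$ that satisfy \textup{(S1)} and \textup{(S2)}, whose lengths and norms of effects are at most $A$, and such that $c_2+e\in\seqcone(v_1,v_2)$ for a vector $e$ with both coordinates between $B$ and $2B^{10}$.
\end{claim}
\begin{proof}
Lemma~\ref{lem:cycle} with $N=1$ gives a prefix $\rho_1$ in which all sizes are less than $B$, and a semi-positive cycle $\pi_1$ of length at most $nB^2$ that is enabled in $c_1$.

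If $v_1$ is positive, let $\rho_2$ be empty, and put $\pi_2=\pi_1$ and $y=(0,0)$.

Otherwise $v_1[j]=0$ for exactly one $j$. Replace the other coordinate by $0$ in all transitions and configurations. The part of $\rho$ after $\rho_1$ becomes a run from size $c_1[j]<B$ to size $t[j]>A\ge B^2$, to which we apply Lemma~\ref{lem:cycle} with $N=B$. In terms of $V$, we obtain a factor $\rho_2$ along which coordinate $j$ is less than $B^2$, and a cycle $\pi_2$ of length at most $nB^4$ that is $\{j\}$-enabled in $c_2$ and has $v_2[j]>0$. Let $y$ be the vector of $c_2$ with coordinate $j$ replaced by $0$.

In both cases (S1) and (S2) hold, $y\in\ell_{v_1}$, and both coordinates of $c_2-y$ are between $0$ and $B^2$. The bounds on the lengths give $\norm{v_1}<B^3$ and $\norm{v_2}<B^5$. Since $v_2$ is positive on any coordinate where $v_1$ vanishes, the vector $u=B^5v_1+v_2$ has both coordinates between $1$ and $B^8$. So $y+2B^2u\in\seqcone(v_1,v_2)$, and $e=2B^2u-(c_2-y)$ is as required.
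\end{proof}

Now we decompose $\sigma$ into simple cycles. Read its transitions one at a time and append them to an initially empty path. Whenever a state repeats on that path, remove the cycle that has just been closed. Call the removed cycles $\gamma_3,\dots,\gamma_m$, in order of removal (with $m=2$ if there are none). Let $w_h$ be the effect of $\gamma_h$, and let $d_h$ be the configuration that $\sigma$ has reached when $\gamma_h$ is removed. Then $\gamma_h$ has length at most $n$, so $\norm{w_h}<B$, and it is $\emptyset$-enabled in $d_h$. The path that is kept has no repeated state, so for $3\le h\le m$
\begin{equation}\label{eq:erase}
d_h=c_2+w_3+\dots+w_h+r_h,\qquad t=c_2+w_3+\dots+w_m+r,
\end{equation}
where $r_h$ and $r$ are vectors of norm less than $B$. We extend the notation by $w_1=v_1$, $w_2=v_2$, $\gamma_2=\pi_2$ and $d_2=c_2$.

\begin{claim}\label{cl:all}
$\seqcone(w_1,\dots,w_m)$ meets $X$.
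\end{claim}
\begin{proof}
Start at $c_2+e\in\seqcone(w_1,w_2)$ and add $w_3,\dots,w_m$ in this order. By~\eqref{eq:erase}, adding $w_h$ brings us to $d_h+e-r_h$, which is non-negative because $e\ge(B,B)$. Hence the final point $t+e-r$ belongs to $\seqcone(w_1,\dots,w_m)$. Its distance from $t$ is at most $\sqrt2\,(2B^{10}+B)\le B^{12}\le A$.
\end{proof}

By Claim~\ref{cl:all} and Lemma~\ref{lem:two}, some $\cone(w_i,w_k)$ with $i<k$ and $w_i$ non-negative meets $X$. By Claim~\ref{cl:disc} it includes $X$. Put $i'=\max(i,2)$, take $\pi_3=\gamma_{i'}$ and $\pi_4=\gamma_k$, and cut $\sigma$ into $\rho_3\rho_4\rho_5$ at $d_{i'}$ and $d_k$. Then (S3) holds, so $v_1,\dots,v_4$ are $A$-sequentially enabled in $\rho$. Finally, $w_i$ is $v_1$ or $v_3$, and $w_k$ is $v_4$, so the `if' direction of Lemma~\ref{lem:two} gives $X\subseteq\seqcone(v_1,\dots,v_4)$. This proves $(*)$, and with it the theorem. \qed

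\section{Tightness of the Bound}\label{sec:tight}

A standard chain of multiplications shows that, for $M\ge2$, the bound in Theorem~\ref{thm:main} can be improved only by a constant factor in the exponent. For odd $n\ge3$, arrange states $q_0,\dots,q_{n-1}$ in a line. The transition from $q_0$ to $q_1$ has effect $(1,0)$, and the later transitions along the line have effect $(0,0)$. For $1\le i\le n-2$, the state $q_i$ has a loop with effect $(-1,M)$ if $i$ is odd and $(M,-1)$ if $i$ is even. The last state has two loops, with effects $(-1,0)$ and $(0,-1)$. No cycle is semi-positive, so no run is thick.

Let $A\ge1$ satisfy $6A^2\le M^{n-3}$. Starting from $(0,0)$, we can enter $q_{n-2}$ with the vector $(M^{n-3},0)$, take its loop $A+1$ times, and then descend in $q_{n-1}$ through $(4A^2,A+1)$ to $(0,0)$. The point $(4A^2,A+1)$ is at distance $A+1$ from the horizontal axis. Its distance from $\ell_v$, for any $v\in\N^2$ with $v[2]\ge1$ and $\norm{v}\le A$, is at least $\big(4A^2-A(A+1)\big)/(\sqrt2A)>A$. So this $(0,0)$-run is not $A$-thin either.

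\appendix

\section{Proof of Non-negative Cycle Lemma}\label{app:cycle}

We use one fact about the plane: a set of pairwise incomparable elements of $\N^2$ that contains $x$ has at most $|x|+1$ elements. Indeed, every other element is smaller than $x$ on the first or on the second coordinate, and no two elements agree on a coordinate.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $\rho_0$ be the longest prefix of $\rho$ in which all sizes are less than $NB$. A transition changes the size by at most $2M$, so
\begin{equation}\label{eq:high}
|\trg(\rho_0)|\ge NB-2M.
\end{equation}
It suffices to find in $\rho_0$ a configuration $c$ and a later one $c'$, with the same state, such that $c'-c$ is semi-positive. For then the factor from $c$ to $c'$ is a semi-positive cycle enabled in $c$, and removing repetitions of configurations shortens it to length at most $n(NB)^2$.

Suppose there is no such pair. Call a configuration of $\rho_0$ a \emph{record} if its size exceeds that of all earlier configurations. List the records in order as $x_0,\dots,x_{s-1}$, where $x_0$ is the first configuration. Each record exceeds the previous one in size by at most $2M$, so $|x_i|<N+2Mi$. Moreover, two records with the same state are incomparable: the later one is not below the earlier one because it has greater size, and it is not above it by our assumption.

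Number the states in the order in which they first occur in a record, putting those that never do at the end. Let $s_k$ count the records that carry one of the first $k$ states, so that $s_0=0$ and $s_n=s$. If state $k+1$ occurs in a record, then its first record is preceded by at most $s_k$ records, and so has size less than $N+2Ms_k$. By the fact above, $s_{k+1}-s_k\le N+2Ms_k$. Equivalently,
\[
N+2Ms_{k+1}\le(2M+1)(N+2Ms_k)\qquad\text{for } k=0,\dots,n-1.
\]
Therefore $N+2Ms\le NB$, and
\[
|\trg(\rho_0)|\le|x_{s-1}|<N+2M(s-1)\le NB-2M,
\]
which contradicts~\eqref{eq:high}.
\end{proof}

\end{document}
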